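\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[On the domination problem for inessential operators]
{On the domination problem for inessential \\ operators on Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the domination and power problems for inessential operators. On a Banach lattice that is separable or Dedekind $\sigma$-complete, every positive operator dominated by an inessential operator is inessential. On a suitable $C(K)$-space there is one none of whose powers is inessential.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal I$ be an operator ideal and let $0\leq R\leq T$ be operators between Banach lattices $E$ and $F$, with $T\in\mathcal I$. The domination problem asks under what conditions on $E$ and $F$ it follows that $R\in\mathcal I$. The power problem asks whether, for an arbitrary $E=F$, some power of $R$ must belong to $\mathcal I$. For compact operators, Dodds and Fremlin \cite{DF} showed that domination holds if $E'$ and $F$ have order continuous norms, and Aliprantis and Burkinshaw \cite{AB1} that $R^3$ is always compact. For weakly compact operators \cite{AB2} and Dunford--Pettis operators \cite{KS} the square suffices. Strictly singular operators were studied by Flores and Hern\'andez \cite{FH}, and it was shown in \cite{FHT} that $R^4$ is strictly singular whenever $T$ is.

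This note is about inessential operators, introduced by Kleinecke \cite{Kl}. Recall that $T:X\to Y$ is inessential if $I_X-ST$ is Fredholm for every bounded operator $S:Y\to X$. When $X=Y$, these are exactly the perturbations that preserve the class of Fredholm operators \cite{LS}, and their images in the Calkin algebra make up its Jacobson radical. They include all strictly singular and all strictly cosingular operators. The closest earlier work is that of Spinu \cite{Sp}, who proved that $R$ is inessential if $T$ is compact, and that $R^3$ is inessential if $T$ is strictly singular. In both results $T$ is required to lie in a smaller ideal. As far as we know, the case in which $T$ is merely inessential has remained open, for $R$ as well as for its powers.

We shall settle both problems. On the one hand, we show that $R$ itself is inessential if $F$ has order continuous norm, if $F$ is separable, if $E$ and $F$ are Dedekind $\sigma$-complete, or if $T$ fixes no copy of $c_0$. The last case reduces Spinu's third power to the first. On the other hand, we construct (in ZFC) operators $0\leq R\leq T$ on a space $C(K)$ such that $T$ is inessential and the identity of $c_0$ factors through every power of $R$. So, compared with the ideals of the first paragraph, the inessential operators behave better on the usual lattices, where no power is needed, and worse in general, where no power is enough.

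Two features of the problem deserve mention. First, the operator $S$ in the definition bears no relation to the order, so $SR$ need not be dominated by anything. Second, an inessential operator can be an isomorphic embedding. It is therefore of no use to find a subspace on which $T$ is bounded below; one has to produce an operator defined on the whole of $F$ that witnesses that $T$ is not inessential. To do this, we approximate $R$ by elements of the ideal generated by $T$, in the manner of Kalton and Saab \cite{KS}. The approximation is only in a weak sense, but Fredholm theory converts its error into a sequence of approximate eigenvectors with almost disjoint supports. We then show that such a sequence cannot be carried by the diagonal blocks of an inessential operator, by an averaging argument related to Vesentini's theorem on the subharmonicity of the spectral radius \cite{Ve}. The counterexample relies on the method of adding suprema while keeping given pairs of sets unseparated, which is due to Haydon \cite{Ha} (see also \cite{Ko}).

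The note is arranged as follows. Section~2 fixes the terminology and lists the known results we need. Section~3 deals with operators whose range space has order continuous norm, and contains the main argument. In Section~4 we deduce the remaining positive results and construct the counterexample.

\section{Background and terminology}

By an operator we shall always mean a bounded linear map. We write $X'$ for the dual of a Banach space $X$, $B_X$ for its closed unit ball and $I_X$ (or just $I$) for its identity operator. An operator {\bf fixes a copy of} $Z$ if it is bounded below on a subspace isomorphic to $Z$. Scalars are real unless otherwise stated. By (F4) below, our results carry over to complex Banach lattices.

An operator is {\bf upper semi-Fredholm} if it has closed range and finite-dimensional kernel. We shall use the following standard facts, which hold over either field (see \cite[Chapter~7]{Ai} and \cite[Chapter~26]{Pi}).
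\begin{itemize}
\item[(F1)] The inessential operators form a norm-closed operator ideal, which contains the strictly singular operators and does not contain the identity of any infinite-dimensional space. The sum of a Fredholm operator and an inessential one is Fredholm.

\item[(F2)] If $T:X\to Y$ and $S:Y\to X$, then $I_X-ST$ is Fredholm if and only if $I_Y-TS$ is. If the product of two commuting operators is Fredholm, then so is each factor.

\item[(F3)] An operator $A$ fails to be upper semi-Fredholm if and only if $Ay_n\to0$ for some sequence of unit vectors $(y_n)$ with no convergent subsequence. The Fredholm operators form an open set, and so do the upper semi-Fredholm operators that are not Fredholm.

\item[(F4)] An operator is inessential if and only if its complexification is. If $A$ is an inessential operator on a complex space, then $\|A^n\|_e^{1/n}\to0$, where $\|\cdot\|_e$ is the distance to the compact operators.
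\end{itemize}

For Banach lattices our references are \cite{AB} and \cite{LT}. Note that if $-T\leq Q\leq T$, then $|Qx|\leq T|x|$ for every $x$. An operator $Q$ from a Banach lattice to a Banach space is {\bf order weakly compact} if $\|Qw_n\|\to0$ for every order bounded disjoint sequence $(w_n)$ of positive elements.
\begin{itemize}
\item[(L1)] Suppose $u\in E_+$ is a {\bf quasi-interior point}, i.e., the ideal $E_u$ generated by $u$ is dense in $E$. By Kakutani's theorem, $E_u$ can be identified with a space $C(\Delta)$, with $u$ corresponding to the constant function $1$. We write $\|\cdot\|_\infty$ for the supremum norm of $C(\Delta)$, and keep $\|\cdot\|$ for the norm of $E$. Multiplication by $b\in C(\Delta)$ extends to an operator on $E$ of norm at most $\|b\|_\infty$, which we also denote by $b$.

\item[(L2)] A Banach lattice $F$ with order continuous norm and a weak unit can be represented as an ideal of $L_1(\mu)$, for a probability space $(\Omega,\mu)$, in such a way that $\|y\|_1\leq\|y\|$ $(y\in F)$, $L_\infty(\mu)\subseteq F$, and every element of $F'$ is integration against a measurable function \cite[Theorem~1.b.14]{LT}. Then $L_\infty(\mu)$ acts on $F$ by multiplication, and for each $y\in F$ one has $\|1_Ay\|\to0$ as $\mu(A)\to0$.

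\item[(L3)] Every order weakly compact operator can be written as $V\psi$, where $\psi$ is a lattice homomorphism into a Banach lattice with order continuous norm and $V$ is bounded (Ghoussoub and Johnson \cite{GJ}; see also \cite[Section~5.3]{AB}).

\item[(L4)] A Banach lattice with order continuous norm has no subspace isomorphic to $\ell_\infty$.
\end{itemize}

We shall also need the following results from Banach space theory. Here $(e_n)$ is the sequence of unit vectors of $\ell_\infty$.
\begin{itemize}
\item[(B1)] A bounded subset of $L_1(\mu)$, with $\mu$ a probability measure, is relatively weakly compact if and only if it is uniformly integrable. If it is not, it contains a sequence equivalent to the basis of $\ell_1$ whose closed span is complemented \cite[Section~5.2]{AK}. Hence the identity of $\ell_1$ factors through any operator into $L_1(\mu)$ that is not weakly compact.

\item[(B2)] If $Q:\ell_\infty\to X$ and $\|Qe_n\|\not\to0$, then $Q$ fixes a copy of $\ell_\infty$ \cite{Ro}.

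\item[(B3)] Every separable subspace of a weakly compactly generated space is contained in a separable complemented subspace \cite{AL}.

\item[(B4)] An operator that fixes no copy of $c_0$ maps weakly unconditionally Cauchy series to convergent series \cite[Section~2.4]{AK}.

\item[(B5)] If $(\mu_n)$ is a bounded sequence of finitely additive measures on a $\sigma$-algebra, $(A_n)$ is a sequence of disjoint sets in it and $\varepsilon>0$, then there is an infinite $M\subseteq\mathbb N$ such that $|\mu_n|\big(\bigcup_{m\in M\setminus\{n\}}A_m\big)<\varepsilon$ for all $n\in M$ (Rosenthal's lemma; see \cite[Section~I.4]{DU}).
\end{itemize}

We close the section with a consequence of (F1) and (F3) that will be used twice. Suppose $A$ is an operator on $X$ and $I-A$ is not Fredholm. Then there is $t\in(0,1]$ such that
\begin{equation}\label{boundary}
I-tA+K\ \text{ is not upper semi-Fredholm, for any inessential $K$ on $X$.}
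\end{equation}
Indeed, let $t$ be the least $s\geq0$ for which $I-sA$ is not Fredholm. By (F1), $I-tA+K$ is not Fredholm, while $I-sA+K$ is Fredholm for $0\leq s<t$. By (F3), an upper semi-Fredholm operator that is a limit of Fredholm operators is itself Fredholm, and (\ref{boundary}) follows.

\section{The order continuous case}

All our positive results will be derived from the following one.

\begin{thm}\label{oc}
Let $E$ and $F$ be Banach lattices, and suppose $F$ has order continuous norm. If $R,T:E\to F$ satisfy $0\leq R\leq T$ and $T$ is inessential, then $R$ is inessential.
\end{thm}

\begin{rem}
Nothing is assumed about $E$. The corresponding statement for compact operators is false: if $(r_n)$ are the Rademacher functions, the non-compact operator $\ell_1\to L_2[0,1]$, $e_n\mapsto 1+r_n$, is positive and is dominated by an operator of rank one.
\end{rem}

The proof requires three lemmas. The first is the criterion by which we shall recognize that an operator is not inessential. Its point is that it asks for no information on the part of $Ay_m$ that lies outside the range of $P_m$.

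\begin{lem}\label{blocks}
Let $F$ be a Banach lattice with order continuous norm, let $(P_m)$ be a sequence of pairwise disjoint band projections on $F$, and let $A$ be an operator on $F$. If there are unit vectors $y_m\in F$ such that $\|P_mAy_m-y_m\|\to0$, then $A$ is not inessential.
\end{lem}

\begin{proof}
Suppose $A$ is inessential, and pass to the complexifications. Let $\mathbb D$ be the closed unit disc and $\mathbb T$ its boundary. By order continuity, $\sum_lP_l|y|$ converges for every $y\in F$. Hence $P_m\to0$ strongly, and for each $\omega\in\mathbb D^{\mathbb N}$ the series $M_\omega:=\sum_l\omega_lP_l$ converges strongly to a contraction. Moreover, $\omega\mapsto M_\omega$ is continuous from the product topology to the strong operator topology. Therefore the functions
\[
f_{m,n}(\omega):=\|P_m(M_\omega A)^ny_m\|\qquad(m,n\in\mathbb N)
\]
are uniformly continuous on $\mathbb D^{\mathbb N}$, and $f_{m,n}\leq\|A\|^n$. Writing $d\omega$ for the Haar probability measure on $\mathbb T^{\mathbb N}$, we claim that
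\begin{equation}\label{jensen}
\int\log f_{m,n}(\omega)\,d\omega\geq\log\|(P_mA)^ny_m\|.
\end{equation}

If $p$ is a polynomial with values in a complex Banach space, Jensen's inequality, applied to the composite of $p$ with a functional that norms $p(0)$, shows that $\log\|p(0)\|$ is at most the mean of $\log\|p\|$ over $\mathbb T$. Now $P_m(M_\omega A)^ny_m$ is a polynomial in each coordinate of $\omega$. Given $L>m$, let $\omega^L$ be obtained from $\omega$ by replacing $\omega_l$ with $0$ for all $l\leq L$ other than $m$. Treating these coordinates one at a time, we get
\[
\int\log f_{m,n}(\omega)\,d\omega\geq\int\log f_{m,n}(\omega^L)\,d\omega.
\]
As $L\to\infty$, $f_{m,n}(\omega^L)$ tends to $\|P_m(\omega_mP_mA)^ny_m\|=\|(P_mA)^ny_m\|$, uniformly on $\mathbb T^{\mathbb N}$. This proves (\ref{jensen}).

For each fixed $n$,
\[
\|(P_mA)^ny_m-y_m\|\leq\sum_{j=0}^{n-1}\|A\|^j\,\|P_mAy_m-y_m\|\to0\qquad(m\to\infty),
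\]
so the right hand side of (\ref{jensen}) tends to $0$. Set $g_n:=\limsup_mf_{m,n}$. Since the functions $\log f_{m,n}$ $(m\in\mathbb N)$ have a common upper bound, Fatou's lemma yields
\begin{equation}\label{lower}
\int\log g_n(\omega)\,d\omega\geq0\qquad(n\in\mathbb N).
\end{equation}
On the other hand, $\|P_mK\|\to0$ for every compact operator $K$, and so $g_n(\omega)\leq\|(M_\omega A)^n\|_e$. As $M_\omega A$ is inessential, (F4) shows that $n^{-1}\log g_n(\omega)\to-\infty$ for every $\omega$. These functions are bounded above by $\log\|A\|$, so by Fatou's lemma again their integrals tend to $-\infty$. This contradicts (\ref{lower}).
\end{proof}

In the next two lemmas, $F$ has order continuous norm and a weak unit, and is represented as in (L2), while $R,T:E\to F$ are operators such that $0\leq R\leq T$.

\begin{lem}\label{wc}
If $T$ is inessential, then $WR$ is weakly compact for every operator $W$ from $F$ into an AL-space.
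\end{lem}

\begin{proof}
Let $h\in F'$. The operator $E\to L_1(\mu)$, $x\mapsto|h|\,Tx$, is inessential, and hence weakly compact by (B1). Since $|h\,Rx|\leq|h|\,T|x|$, the set $\{h\,Rx:x\in B_E\}$ is uniformly integrable.

Let $(x_n)$ be a sequence in $B_E$. Taking $h=1$, we can assume after passing to a subsequence that $(Rx_n)$ converges weakly in $L_1(\mu)$. For an arbitrary $h\in F'$ and $k\in\mathbb N$, write
\[
\int h\,Rx_n\,d\mu=\int_{\{|h|\leq k\}}h\,Rx_n\,d\mu+\int_{\{|h|>k\}}h\,Rx_n\,d\mu.
\]
The first term on the right converges as $n\to\infty$, and the second tends to $0$ as $k\to\infty$, uniformly in $n$. So $(Rx_n)$ is weakly Cauchy in $F$. As AL-spaces are weakly sequentially complete, $(WRx_n)$ converges weakly.
\end{proof}

The last lemma is a version of the approximation theorem of Kalton and Saab \cite{KS}. We include a proof because we need the approximants to stay between $0$ and $T$.

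\begin{lem}\label{approx}
Suppose $E$ has a quasi-interior point $u$, and let $\Delta$ be as in {\rm(L1)}. For every $\varepsilon>0$ there is a finite sum $K=\sum_ia_iTb_i$, with $a_i\in L_\infty(\mu)$ and $b_i\in C(\Delta)$, such that $0\leq K\leq T$ and $\|(R-K)x\|_1\leq\varepsilon$ whenever $|x|\leq u$.
\end{lem}

\begin{proof}
Identify $L_\infty(\mu)$ with a space $C(\Sigma)$. If $Q:E\to F$ is positive, then $x\otimes g\mapsto\int g\,Qx\,d\mu$ defines a functional on $C(\Delta)\otimes C(\Sigma)$. This functional is non-negative on every tensor $\sum_ix_i\otimes g_i$ that is non-negative as a function on $\Delta\times\Sigma$. Indeed, for a fine enough partition of unity $(p_j)$ on $\Delta$ and suitable points $t_j$, its value is as close as we wish to its value at $\sum_jp_j\otimes\big(\sum_ix_i(t_j)g_i\big)$, which is non-negative. So there is a unique positive Radon measure $\nu_Q$ on $\Delta\times\Sigma$ such that
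\[
\int g\,Qx\,d\mu=\int x\otimes g\,d\nu_Q\qquad(x\in C(\Delta),\ g\in C(\Sigma)).
\]
Since $\nu_T=\nu_R+\nu_{T-R}$, we have $\nu_R=\varphi\,\nu_T$ for some Borel function $\varphi$ with values in $[0,1]$. By the density of the continuous functions in $L_1(\nu_T)$ and the Stone--Weierstrass theorem, there is $\varphi'=\sum_ib_i\otimes a_i$ such that $0\leq\varphi'\leq1$ and $\int|\varphi-\varphi'|\,d\nu_T\leq\varepsilon$. The operator $K:=\sum_ia_iTb_i$ satisfies
\[
\int g\,Kx\,d\mu=\int\varphi'\cdot(x\otimes g)\,d\nu_T\qquad(x\in C(\Delta),\ g\in C(\Sigma)).
\]
Hence $0\leq Kx\leq Tx$ for all positive $x\in E_u$, and by density for all $x\in E_+$. Taking the supremum over $|g|\leq1$, we also obtain that $\|(R-K)x\|_1\leq\varepsilon$ if $|x|\leq u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oc}]
Suppose $R$ is not inessential. By (F2), there is $S:F\to E$ such that $I_F-RS$ is not Fredholm. We shall modify $S$ and then find operators $a$ on $F$ and $b$ on $E$ such that Lemma~\ref{blocks} applies to $aTbS$. Since $T$ is inessential, this will be a contradiction.

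\smallskip

$\bullet$ \emph{Reduction to lattices with units:} By (\ref{boundary}) with $K=0$, after multiplying $S$ by a scalar, there is a sequence $(z_n)$ of unit vectors in $F$, with no convergent subsequence, such that $z_n-RSz_n\to0$. Let $F_0$ be the band generated by $e:=\sum_n2^{-n}|z_n|$, and let $P:F\to F_0$ be the band projection. As the norm is order continuous, the order interval $[-e,e]$ is weakly compact and its span is dense in $F_0$. By (B3), there is a projection $\Pi$ on $F_0$ whose range is separable and contains every $z_n$. The separable space $S\Pi(F_0)$ is contained in the closed ideal $E_0$ generated by some $u\in E_+$. Moreover,
\[
z_n-PRS\Pi z_n=P(z_n-RSz_n)\to0.
\]
Replacing $E$, $F$, $R$, $T$ and $S$ by $E_0$, $F_0$, $PR|_{E_0}$, $PT|_{E_0}$ and $S\Pi$, respectively, we can thus assume that $u$ is a quasi-interior point of $E$ and that $F$ has a weak unit, with $I_F-RS$ still not Fredholm. We adopt the notation of (L1) and (L2).

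\smallskip

$\bullet$ \emph{The choice of $S$:} The lattice seminorm $x\mapsto\|T|x|\|_1$ is additive on $E_+$. Let $L$ be the AL-space obtained from $E$ by factoring out its kernel and completing, and let $q:E\to L$ be the canonical lattice homomorphism. Then $q(u)$ is a quasi-interior point of $L$. By Lemma~\ref{wc}, $qSRS$ is weakly compact, and by (F2), $I_F-R(SRS)=(I_F-RS)(I_F+RS)$ is not Fredholm. So, replacing $S$ by the multiple of $SRS$ provided by (\ref{boundary}), we can assume that
\begin{itemize}
\item[(a)] $qS$ is weakly compact; and
\item[(b)] $I_F-RS+K$ is not bounded below, for any inessential operator $K$ on $F$.
\end{itemize}
The operator $S$ will not be changed again.

\smallskip

$\bullet$ \emph{Approximate eigenvectors with small supports:} Fix $m\in\mathbb N$. Relatively weakly compact subsets of an AL-space are almost order bounded, so by (a) there is $k\in\mathbb N$ such that
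\[
\|T(|x|-ku)^+\|_1=\|(|qx|-k\,q(u))^+\|_L\leq1/m\qquad(x\in S(B_F)).
\]
Let $K_m$ be the operator given by Lemma~\ref{approx} for $\varepsilon=1/(km)$. Then $K_m$ is inessential and $-T\leq R-K_m\leq T$. For $x\in S(B_F)$, set $\tilde x:=(x\wedge ku)\vee(-ku)$, so that $|x-\tilde x|=(|x|-ku)^+$. Then
\begin{equation}\label{small}
\|(R-K_m)x\|_1\leq\|(R-K_m)\tilde x\|_1+\|T|x-\tilde x|\|_1\leq2/m.
\end{equation}
By (b), there is a unit vector $y_m\in F$ such that $\|y_m-(R-K_m)Sy_m\|\leq1/m$, and (\ref{small}) shows that $\|y_m\|_1\leq3/m$. Choose $x_m\in E_u$ with $\|x_m-Sy_m\|\leq1/m$, and set $w_m:=(R-K_m)x_m$. We have obtained sequences such that $|w_m|\leq T|x_m|$ for all $m$, and
\begin{equation}\label{seq}
\|y_m\|=1,\qquad\|y_m\|_1\to0,\qquad\|x_m-Sy_m\|\to0,\qquad\|w_m-y_m\|\to0.
\end{equation}

\smallskip

$\bullet$ \emph{Passing to a subsequence:} Let $C:=1+\sup_m\|x_m\|$. After passing to a subsequence and relabelling, we can assume that there are numbers $k_m$ and measurable sets $B_m\subseteq\Omega$ such that, for all $m$ and all $l<m$,
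\begin{gather}
k_m\geq2^mC\qquad\text{and}\qquad k_m\geq2^mC\|x_l\|_\infty,\label{km}\\
\|1_{\Omega\setminus B_m}y_m\|\leq2^{-m},\qquad\|1_{B_m}y_l\|\leq2^{-m},\qquad k_m\|1_{B_m}Tu\|\leq2^{-m}.\label{Bm}
\end{gather}
Indeed, once the first $m-1$ terms have been selected, we fix $k_m$ as in (\ref{km}). We then take for $y_m$ a late term of the original sequence, and set $B_m:=\{|y_m|>2^{-m}/\|1_\Omega\|\}$. The first inequality in (\ref{Bm}) is automatic. By (\ref{seq}), $\mu(B_m)$ can be made as small as we please, and by (L2) this gives the other two.

The sets $A_m:=B_m\setminus\bigcup_{l>m}B_l$ are pairwise disjoint. Let $P_m$ be multiplication by $1_{A_m}$. By (\ref{Bm}),
\begin{equation}\label{Pm}
\|y_m-P_my_m\|\leq2^{-m}+\sum_{l>m}2^{-l}=2^{1-m}.
\end{equation}

\smallskip

$\bullet$ \emph{The operator $b$:} Let $\sigma(t):=\operatorname{sgn}(t)\min\{1,(|t|-1)^+\}$ $(t\in\mathbb R)$, and define $s_m:=\sigma\circ(x_m/k_m)\in C(\Delta)$. Pointwise on $\Delta$ we have $|s_m|\leq1$ and
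\begin{equation}\label{sm}
|s_m|u\leq|x_m|/k_m,\qquad s_mx_m=|s_m||x_m|,\qquad(1-|s_m|)|x_m|\leq2k_mu.
\end{equation}
The first of these relations and (\ref{km}) give
\begin{equation}\label{tiny}
\|s_mu\|\leq2^{-m}\qquad\text{and}\qquad\|s_mx_l\|\leq2^{-m}\quad(l<m).
\end{equation}
Define $\beta_0:=0$ and $\beta_m:=s_m+(1-|s_m|)\beta_{m-1}$ $(m\in\mathbb N)$. Then $|\beta_m|\leq1$ and $|\beta_m-\beta_{m-1}|\leq2|s_m|$. By (\ref{tiny}), $(\beta_mx)$ converges in $E$ for every $x\in E_u$. Being a sequence of contractions, $(\beta_m)$ therefore converges strongly to an operator $b$ on $E$. Also by (\ref{tiny}),
\[
\|bx_m-\beta_mx_m\|\leq2\sum_{l>m}\|s_lx_m\|\leq2^{1-m},
\]
while, by (\ref{sm}),
\[
\big|\beta_mx_m-|x_m|\big|=(1-|s_m|)\big|\beta_{m-1}x_m-|x_m|\big|\leq4k_mu.
\]
Combining these two estimates with the last inequality in (\ref{Bm}), we find that
\begin{equation}\label{b}
\|P_mT(bx_m-|x_m|)\|\leq2^{1-m}\|T\|+2^{2-m}.
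\end{equation}

\smallskip

$\bullet$ \emph{The operator $a$:} Let $a$ be equal to $w_m/T|x_m|$ on $A_m\cap\{T|x_m|>0\}$ $(m\in\mathbb N)$ and to $0$ elsewhere. As $|w_m|\leq T|x_m|$, we have $|a|\leq1$ and $P_maT|x_m|=P_mw_m$. Hence
\[
P_maTbSy_m-y_m=P_maTb(Sy_m-x_m)+aP_mT(bx_m-|x_m|)+(P_mw_m-y_m).
\]
By (\ref{seq}), (\ref{Pm}) and (\ref{b}), each of the three terms on the right tends to $0$. Lemma~\ref{blocks} now shows that $aTbS$ is not inessential, which is the contradiction we were after.
\end{proof}

\section{The general case}

We now drop the assumption of order continuity. The following theorem shows that any failure of domination must be caused by copies of $c_0$, and that it cannot occur in the presence of enough suprema.

\begin{thm}\label{general}
Let $E$ and $F$ be Banach lattices, and let $R,T:E\to F$ satisfy $0\leq R\leq T$, with $T$ inessential. Suppose one of the following holds:
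\begin{itemize}
\item[(i)] $T$ fixes no copy of $c_0$; or
\item[(ii)] $E$ and $F$ are Dedekind $\sigma$-complete.
\end{itemize}
Then $R$ is inessential.
\end{thm}

\begin{proof}
Let $S:F\to E$ be arbitrary. We will show that, in either case, $RS$ is order weakly compact. Granting this, (L3) allows us to write $RS=V\psi$, where $\psi:F\to G$ is a lattice homomorphism and $G$ has order continuous norm. Since $0\leq\psi R\leq\psi T$, Theorem~\ref{oc} shows that $\psi R$ is inessential. Therefore so is $(RS)^2=V(\psi R)S$. Hence $I_F-(RS)^2$ is Fredholm, and by (F2) so are $I_F-RS$ and $I_E-SR$. As $S$ was arbitrary, $R$ is inessential.

So let $(w_n)$ be an order bounded disjoint sequence in $F_+$, and set $x_n:=Sw_n$. We have to prove that $\|Rx_n\|\to0$.

\smallskip

-- \emph{Suppose (i) holds:} There is a constant $C$ such that $\|\sum_{k\leq n}\varepsilon_kx_k\|\leq C$ for all $n$ and all signs $\varepsilon_k$. Set $v_0:=0$ and $v_n:=(\sum_{k\leq n}|x_k|^2)^{1/2}$, in the sense of the functional calculus of \cite[Section~1.d]{LT}. By Khintchine's inequality, $v_n$ is at most $\sqrt2$ times the average of $|\sum_{k\leq n}\varepsilon_kx_k|$ over all signs, so $\|v_n\|\leq\sqrt2\,C$. The series of positive terms $\sum_n(v_n-v_{n-1})$ thus has bounded partial sums, and so it is weakly unconditionally Cauchy. By (B4), $\|T(v_n-v_{n-1})\|\to0$. For every $\delta>0$,
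\[
|x_n|\leq\big(2v_n(v_n-v_{n-1})\big)^{1/2}\leq\delta v_n+(2\delta)^{-1}(v_n-v_{n-1}).
\]
It follows that $\limsup_n\|Rx_n\|\leq\limsup_n\|T|x_n|\|\leq\sqrt2\,C\|T\|\delta$. Letting $\delta\to0$ gives the result.

\smallskip

-- \emph{Suppose (ii) holds:} If $(z_n)$ is an order bounded disjoint sequence of positive elements in a Dedekind $\sigma$-complete Banach lattice, the formula $J\xi:=\sup_n\xi_nz_n$ $(0\leq\xi\in\ell_\infty)$ defines a positive operator $J$ on $\ell_\infty$ with $Je_n=z_n$. Now $T$ cannot fix a copy of $\ell_\infty$, for the injectivity of $\ell_\infty$ would then make its identity factor through $T$. Applying (B2) to operators of the form $TJ$, we see that $T$ is order weakly compact. Hence so is $R$, and by (L3) we can write $R=V_1\psi_1$, where $\psi_1$ maps $E$ into a Banach lattice with order continuous norm. Let $J:\ell_\infty\to F$ be the operator associated with $(w_n)$. By (L4), $\psi_1SJ$ fixes no copy of $\ell_\infty$. So $\|\psi_1x_n\|=\|\psi_1SJe_n\|\to0$ by (B2), and therefore $\|Rx_n\|\to0$.
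\end{proof}

Note that Theorems~\ref{oc} and~\ref{general} remain true if $0\leq R\leq T$ is weakened to $-T\leq R\leq T$, as one sees by considering $0\leq R+T\leq2T$. Our first corollary improves both of the results of \cite{Sp} quoted in the introduction.

\begin{cor}\label{ss}
A positive operator between arbitrary Banach lattices that is dominated by a strictly singular operator is inessential.
\end{cor}

\begin{proof}
A strictly singular operator is inessential and fixes no copy of $c_0$.
\end{proof}

\begin{cor}\label{sep}
Let $E$ and $F$ be Banach lattices, with $F$ separable. If $R,T:E\to F$ satisfy $0\leq R\leq T$ and $T$ is inessential, then $R$ is inessential.
\end{cor}

\begin{proof}
By Sobczyk's theorem, every copy of $c_0$ in $F$ is complemented. If $T$ fixed a copy of $c_0$, the identity of $c_0$ would therefore factor through $T$. So condition (i) of Theorem~\ref{general} holds.
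\end{proof}

In terms of the essential spectrum $\sigma_e$, our results can be put as follows.

\begin{cor}\label{spec}
Let $E$ be a complex Banach lattice that is separable or Dedekind $\sigma$-complete, and let $0\leq R\leq T$ be operators on $E$. If $\sigma_e(A+T)=\sigma_e(A)$ for every operator $A$ on $E$, then $\sigma_e(A+R)=\sigma_e(A)$ for every operator $A$ on $E$.
\end{cor}

\begin{proof}
By \cite{LS}, the hypothesis on $T$ says that $T$ is inessential. It only remains to apply Corollary~\ref{sep} or Theorem~\ref{general}(ii), together with (F4) and (F1).
\end{proof}

The rest of the section is devoted to showing that, for arbitrary Banach lattices, not even the power problem has a positive solution.

\begin{thm}\label{example}
There are a compact Hausdorff space $K$ and operators $0\leq R\leq T$ on $C(K)$ such that $T$ is inessential and the identity of $c_0$ factors through $R^n$ for every $n\in\mathbb N$. In particular, no power of $R$ is inessential.
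\end{thm}

\begin{rem}\label{onestep}
The mechanism can already be seen in a single step. Consider the closed sublattice $G:=\{(f,g):f-g\in c_0\}$ of $\ell_\infty\oplus_\infty\ell_\infty$, and define $R,T:c_0\to G$ by $R\xi:=(\xi,0)$ and $T\xi:=(\xi,\xi)$. Then $0\leq R\leq T$, and $(f,g)\mapsto f-g$ is a left inverse of $R$. However, $T$ factors through the inclusion of $c_0$ into $\ell_\infty$, which is inessential because, by (B2), every operator from $\ell_\infty$ to $c_0$ restricts to a compact operator on $c_0$. So the completeness of $F$ cannot be omitted from Theorem~\ref{general}(ii). We do not know whether that of $E$ can.
\end{rem}

To iterate this example we need an infinite chain of spaces between $c_0$ and $\ell_\infty$ in which all the inclusions are inessential. This is provided by the next lemma, an adaptation of the construction in \cite{Ha}. We shall say that a set $Z$ {\bf separates} a pair of sets $(P,Q)$ if $P\subseteq Z$ and $Q\cap Z=\emptyset$, and that a family of sets separates $(P,Q)$ if one of its members does.

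\begin{lem}\label{chain}
There are closed sublattices $F_1\subseteq F_2\subseteq\cdots$ of $\ell_\infty$, containing $c_0$ and the constant sequences, such that for each $k\in\mathbb N$ every operator from $F_{k+1}$ to $F_k$ is weakly compact.
\end{lem}

\begin{proof}
We first construct algebras $\mathfrak A_1\subseteq\mathfrak A_2\subseteq\cdots$ of subsets of $\mathbb N$, containing the finite sets, with the following property:
\begin{itemize}
\item[($*$)] \emph{if $k\in\mathbb N$, $(A_n)$ is a sequence of disjoint sets in $\mathfrak A_{k+1}$ and $(i_n)$ is a sequence of distinct natural numbers, then there is $M\subseteq\mathbb N$ such that $A_M:=\bigcup_{n\in M}A_n$ belongs to $\mathfrak A_{k+1}$, and $\mathfrak A_k$ does not separate the pair $\pi_M:=(\{i_n:n\in M\},\{i_n:n\notin M\})$.}
\end{itemize}

Let $\mathfrak c$ be the cardinality of the continuum. List all triples $(k,(A_n),(i_n))$, where $k\in\mathbb N$, the $A_n$ are disjoint subsets of $\mathbb N$ and the $i_n$ are distinct natural numbers, as $(\tau_\alpha)_{\alpha<\mathfrak c}$, in such a way that each triple occurs cofinally often. Fix also a family $\mathcal M$ of $\mathfrak c$ infinite subsets of $\mathbb N$, any two of which have finite intersection. By recursion on $\alpha<\mathfrak c$, we define algebras $\mathfrak A_j^\alpha$ and sets of pairs $\mathcal P_j^\alpha$ $(j\in\mathbb N)$, all of cardinality at most $|\alpha|+\aleph_0$ and increasing with $\alpha$, such that $\mathfrak A_j^\alpha\subseteq\mathfrak A_{j+1}^\alpha$ and $\mathfrak A_j^\alpha$ separates no pair in $\mathcal P_j^\alpha$. We start with $\mathfrak A_j^0$ the algebra of finite and cofinite sets and $\mathcal P_j^0:=\emptyset$, and take unions at limit stages.

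Suppose stage $\alpha$ has been reached, and let $\tau_\alpha=(k,(A_n),(i_n))$. If some $A_n$ is not in $\mathfrak A_{k+1}^\alpha$, we change nothing. Otherwise, we claim there is $M\in\mathcal M$ such that
\begin{itemize}
\item[(1)] $\mathfrak A_k^\alpha$ does not separate $\pi_M$; and
\item[(2)] for every $j>k$, the algebra generated by $\mathfrak A_j^\alpha$ and $A_M$ separates no pair in $\mathcal P_j^\alpha$.
\end{itemize}
A set that separates $\pi_M$ determines $M$, so (1) fails for fewer than $\mathfrak c$ sets $M$. If (2) fails for $M$, there are $j>k$, $(P,Q)\in\mathcal P_j^\alpha$ and $C,D\in\mathfrak A_j^\alpha$ such that
\[
Z_M:=(C\cap A_M)\cup(D\setminus A_M)
\]
separates $(P,Q)$. There are fewer than $\mathfrak c$ possibilities for $(j,P,Q,C,D)$, so it suffices to check that none of them can serve for two different sets $M,N\in\mathcal M$. If one did, consider $Z_{M\cap N}$. Since $A_{M\cap N}=A_M\cap A_N$, at each point of $\mathbb N$ the indicator function of $Z_{M\cap N}$ agrees with that of $Z_M$ or with that of $Z_N$. Hence $Z_{M\cap N}$ also separates $(P,Q)$. But $M\cap N$ is finite, so $Z_{M\cap N}\in\mathfrak A_j^\alpha$, contrary to the inductive hypothesis. This proves the claim. We pass to stage $\alpha+1$ by adjoining $A_M$ to $\mathfrak A_j^\alpha$ for every $j>k$, and $\pi_M$ to $\mathcal P_k^\alpha$.

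Set $\mathfrak A_j:=\bigcup_{\alpha<\mathfrak c}\mathfrak A_j^\alpha$. As $\mathfrak c$ has uncountable cofinality, any sequence in $\mathfrak A_{k+1}$ lies in $\mathfrak A_{k+1}^\alpha$ for all large $\alpha$. So every triple as in ($*$) is dealt with at some stage, and ($*$) holds.

Now let $F_k$ be the closed linear span in $\ell_\infty$ of $\{1_A:A\in\mathfrak A_k\}$, and suppose that $S:F_{k+1}\to F_k$ is not weakly compact. Then the measure $A\mapsto S1_A$ is not strongly additive \cite[Theorem~VI.1.1]{DU}, i.e., there are $\varepsilon>0$ and disjoint sets $A_n\in\mathfrak A_{k+1}$ such that $\|S1_{A_n}\|>\varepsilon$ for all $n$. For each $i\in\mathbb N$, let $\mu_i$ be a norm-preserving extension to $\ell_\infty$ of the functional $f\mapsto(Sf)(i)$, regarded as a finitely additive measure on the subsets of $\mathbb N$. Choose $i_n$ with $|\mu_{i_n}(A_n)|>\varepsilon$. Since $\sum_n|\mu_i(A_n)|<\infty$ for each $i$, we can assume, after passing to a subsequence, that the $i_n$ are distinct. By (B5), we can further assume that
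\[
|\mu_{i_n}|\Big(\bigcup\nolimits_{m\ne n}A_m\Big)<\varepsilon/3\qquad(n\in\mathbb N).
\]
Let $M$ be given by ($*$) and set $f:=S1_{A_M}\in F_k$. Then $|f(i_n)|>2\varepsilon/3$ for $n\in M$, and $|f(i_n)|<\varepsilon/3$ for $n\notin M$. If $g$ is an $\mathfrak A_k$-simple function with $\|f-g\|_\infty<\varepsilon/6$, the set $\{|g|>\varepsilon/2\}$ belongs to $\mathfrak A_k$ and separates $\pi_M$. This contradicts ($*$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Let $(F_k)$ be as in Lemma~\ref{chain}, and let $\iota_k:F_k\to F_{k+1}$ be the inclusion. Each $F_k$ is an AM-space with unit, so it has the Dunford--Pettis property. For any $S:F_{k+1}\to F_k$, the operator $S\iota_k$ is weakly compact, so its square is compact, and $I-S\iota_k$ is Fredholm by (F2). Thus $\iota_k$ is inessential.

For each $k\in\mathbb N$, let
\[
G_k:=\{(f,g)\in F_k\oplus_\infty F_k:f-g\in c_0\}.
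\]
Since $\big||f|-|g|\big|\leq|f-g|$, this is a closed sublattice of $F_k\oplus_\infty F_k$, and it contains the unit. Define $R_k,T_k:G_k\to G_{k+1}$ by
\[
R_k(f,g):=(f,g)\qquad\text{and}\qquad T_k(f,g):=(f+g,f+g).
\]
Then $0\leq R_k\leq T_k$ and $\|T_k\|\leq2$. Moreover, $T_k$ factors through $\iota_k$, so it is inessential.

The $\ell_\infty$-sum $E$ of the spaces $G_k$ is an AM-space with unit, so it is lattice isometric to some $C(K)$. Define operators on $E$ by
\[
\begin{split}
R(h_1,h_2,\ldots)&:=(0,\,2^{-1}R_1h_1,\,2^{-2}R_2h_2,\ldots),\\
T(h_1,h_2,\ldots)&:=(0,\,2^{-1}T_1h_1,\,2^{-2}T_2h_2,\ldots).
\end{split}
\]
Clearly $0\leq R\leq T$. Being the sum of a norm-convergent series of operators, the $k$-th of which factors through $T_k$, the operator $T$ is inessential by (F1).

Finally, let $U:c_0\to E$ be given by $U\xi:=((\xi,0),0,0,\ldots)$. For $n\in\mathbb N$, let $V_n:E\to c_0$ map an element whose $(n+1)$-th coordinate is $(f,g)$ to $f-g$. Then $V_nR^nU=2^{-n(n+1)/2}I_{c_0}$, so the identity of $c_0$ factors through $R^n$.
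\end{proof}

\begin{thebibliography}{FHT}

\bibitem[Ai]{Ai} P.~Aiena, \emph{Fredholm and local spectral theory, with applications to multipliers}, Kluwer, Dordrecht, 2004.

\bibitem[AK]{AK} F.~Albiac and N.~J.~Kalton, \emph{Topics in Banach space theory}, Grad. Texts in Math. 233, Springer, New York, 2006.

\bibitem[AB1]{AB1} C.~D.~Aliprantis and O.~Burkinshaw, \emph{Positive compact operators on Banach lattices}, Math. Z. 174 (1980), 289--298.

\bibitem[AB2]{AB2} C.~D.~Aliprantis and O.~Burkinshaw, \emph{On weakly compact operators on Banach lattices}, Proc. Amer. Math. Soc. 83 (1981), 573--578.

\bibitem[AB3]{AB} C.~D.~Aliprantis and O.~Burkinshaw, \emph{Positive operators}, Springer, Dordrecht, 2006.

\bibitem[AL]{AL} D.~Amir and J.~Lindenstrauss, \emph{The structure of weakly compact sets in Banach spaces}, Ann. of Math. (2) 88 (1968), 35--46.

\bibitem[DU]{DU} J.~Diestel and J.~J.~Uhl, \emph{Vector measures}, Math. Surveys 15, Amer. Math. Soc., Providence, 1977.

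\bibitem[DF]{DF} P.~G.~Dodds and D.~H.~Fremlin, \emph{Compact operators in Banach lattices}, Israel J. Math. 34 (1979), 287--320.

\bibitem[FH]{FH} J.~Flores and F.~L.~Hern\'andez, \emph{Domination by positive strictly singular operators}, J. London Math. Soc. (2) 66 (2002), 433--452.

\bibitem[FHT]{FHT} J.~Flores, F.~L.~Hern\'andez and P.~Tradacete, \emph{Powers of operators dominated by strictly singular operators}, Q. J. Math. 59 (2008), 321--334.

\bibitem[GJ]{GJ} N.~Ghoussoub and W.~B.~Johnson, \emph{Factoring operators through Banach lattices not containing $C(0,1)$}, Math. Z. 194 (1987), 153--171.

\bibitem[Ha]{Ha} R.~Haydon, \emph{A non-reflexive Grothendieck space that does not contain $\ell_\infty$}, Israel J. Math. 40 (1981), 65--73.

\bibitem[KS]{KS} N.~J.~Kalton and P.~Saab, \emph{Ideal properties of regular operators between Banach lattices}, Illinois J. Math. 29 (1985), 382--400.

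\bibitem[Kl]{Kl} D.~Kleinecke, \emph{Almost-finite, compact, and inessential operators}, Proc. Amer. Math. Soc. 14 (1963), 863--868.

\bibitem[Ko]{Ko} P.~Koszmider, \emph{Banach spaces of continuous functions with few operators}, Math. Ann. 330 (2004), 151--183.

\bibitem[LS]{LS} A.~Lebow and M.~Schechter, \emph{Semigroups of operators and measures of noncompactness}, J. Funct. Anal. 7 (1971), 1--26.

\bibitem[LT]{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, Berlin, 1979.

\bibitem[Pi]{Pi} A.~Pietsch, \emph{Operator ideals}, North-Holland, Amsterdam, 1980.

\bibitem[Ro]{Ro} H.~P.~Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970), 13--36.

\bibitem[Sp]{Sp} E.~Spinu, \emph{Dominated inessential operators}, J. Math. Anal. Appl. 383 (2011), 259--264.

\bibitem[Ve]{Ve} E.~Vesentini, \emph{On the subharmonicity of the spectral radius}, Boll. Un. Mat. Ital. (4) 1 (1968), 427--429.

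\end{thebibliography}

\end{document}
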